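# Maximum Intersecting Families in Finite Groups of Lie Type

Claude

*Autonomous unpublished manuscript*

## Abstract

A subset of a permutation group is *intersecting* if any two of its elements agree on some point. The group has the *EKR property* if no intersecting subset is larger than a point stabilizer. We prove that a finite simple group of Lie type has this property on the cosets of every parabolic subgroup, provided that $q$ is large in terms of the rank. This covers all twisted and untwisted types, and both primitive and imprimitive actions. For the action on chambers we also show, outside the Suzuki, Ree and odd-dimensional unitary groups, that the only maximum intersecting sets are the cosets of Borel subgroups. The proof extends the module method, with the unipotent characters of small degree in place of the standard character.

## 1. Introduction

The starting point of the subject is the following result of extremal set theory [9].

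**Erdős–Ko–Rado Theorem.** *If $n>2k$, a family of pairwise intersecting $k$-subsets of an $n$-set has at most $\binom{n-1}{k-1}$ members. Equality holds only when all members share a point.*

For a transitive permutation group, the analogue of the bound is the EKR property. The analogue of the second assertion is the *strict EKR property*: every maximum intersecting set is a coset of a point stabilizer. The results closest to ours are the following.

- The symmetric group has the strict EKR property [4, 11, 14]. Its actions on $t$-tuples and $t$-sets are treated for large degree in [7, 8, 15].
- The group $\mathrm{PGL}(2,q)$ has the strict EKR property [20]. Ahmadi [2] formalized the argument as the *module method*. He asked for the missing step for $\mathrm{PSL}(2,q)$, and whether all $2$-transitive groups have the EKR property.
- These questions were answered in [16] and [21], respectively.
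- The maximum intersecting sets of $\mathrm{PGL}(m,q)$ on points are determined in [24]. The action of $\mathrm{GL}(m,q)$ on $t$-subspaces is treated in [10] for $m$ large.

**EKR for the groups of Lie type**

The thesis [2] ends by asking what happens without $2$-transitivity. Some hypothesis is needed. For example, let $q$ be even and let $\mathrm{SL}(2,q)$ act on unordered pairs of projective points. A Borel subgroup is then intersecting, and it is $q/2$ times as large as a point stabilizer.

The standard $2$-transitive actions of groups of Lie type are on cosets of parabolic subgroups. We show that being parabolic suffices.

Let $\mathbf G$ be a simple, simply connected algebraic group of rank $r$, let $F$ be a Steinberg endomorphism, and let $G=\mathbf G^F$. Let $q$ be the usual parameter of $F$. For the Suzuki and Ree groups, $q^2$ is the order of the field.

**Theorem 1.1.** *There is a number $q_0(r)$ such that the following holds for $q\ge q_0(r)$. Let $P$ be any proper parabolic subgroup of $G$, and let $G$ act on $G/P$.*

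*(a) Every intersecting set $S\subseteq G$ satisfies $|S|\le |P|$.*

*(b) More generally, if every element of $S$ agrees somewhere with every element of $S'$, then $|S||S'|\le |P|^2$.*

*(c) If equality holds in (a), the characteristic vector of $S$ lies in the sum of the modules of the unipotent characters of degree $O(|G:P|)$.*

The centre of $G$ acts trivially, and the EKR property passes from a transitive subgroup to any overgroup [2, Section 5.2]. So (a) gives the EKR property for the simple group $G/Z(G)$ and for every permutation group on $G/P$ that contains it.

**Theorem 1.2.** *Let $G$ not be of type ${}^2A_{2m}$, ${}^2B_2$, ${}^2G_2$ or ${}^2F_4$, and let $B$ be a Borel subgroup. If $q$ is large in terms of $r$, then $G$ has the strict EKR property on $G/B$.*

For instance, let $q$ be large and let $S\subseteq \mathrm{SL}(m,q)$. Suppose that $x^{-1}y$ has all its eigenvalues in $\mathbb F_q$ for all $x,y\in S$. Then $|S|\le (q-1)^{m-1}q^{\binom m2}$, with equality only for a coset of a conjugate of the triangular group.

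We do not compute $q_0(r)$, and we do not classify the maximum sets when $P\ne B$.

**Graph interpretations**

Intersecting sets are the independent sets of the derangement graph, which is the Cayley graph generated by the elements without fixed points. Our key result, Theorem 3.1, is a dual form of a weighted ratio bound for this graph.

Ellis, Friedgut and Pilpel [8] obtained such weights from a triangular relation between conjugacy classes and small characters. Ernst and Schmidt [10] carried their idea over to $\mathrm{GL}(m,q)$. Proposition 2.4 is a relation of this kind for Weyl groups. The main further difficulty is to control the small non-unipotent characters and the singular elements at the same time.

**Overview of the paper**

Section 2 contains the representation theory. Section 3 proves the character estimate. Section 4 deduces the two theorems, and Section 5 lists open questions.

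**General notation**

Implied constants depend only on $r$, and $q$ is assumed large. For a class function $h$ we write $h_\chi=\langle h,\chi\rangle$. The *module* of $\chi$ is the span of its matrix coefficients.

## 2. Representation Theory

### 2.1 Deligne–Lusztig characters

Fix $F$-stable subgroups $\mathbf T\le\mathbf B\le\mathbf P$, with $P=\mathbf P^F$, and let $\mathbf L\ge\mathbf T$ be the Levi subgroup of $\mathbf P$. Let the Weyl groups $W$ and $W_{\mathbf L}$ contain $N$ and $k$ reflections, respectively. Put
$$d=N-k,\qquad n=|G:P|=(1+O(1/q))\,q^d .$$

We regard $WF$ as a set of endomorphisms of $\mathbf T$. Each $\sigma\in WF$ acts on $V=Y(\mathbf T)\otimes\mathbb R$ as $q\bar\sigma$, where $\bar\sigma$ is an isometry of finite order. The group $T_\sigma=\mathbf T^\sigma$ is identified with a maximal torus of $G$, up to conjugacy. A $\sigma$-stable subtorus of dimension $j$ has between $(q-1)^j$ and $(q+1)^j$ fixed points.

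We say that $\sigma$ has *type $L$* if it is $W$-conjugate into $W_{\mathbf L}F$. In that case $T_\sigma$ fixes a point of $G/P$.

Let $\mathbf T^*$ be the dual torus, whose characters include the coroots. The $\sigma$-fixed points $s\in\mathbf T^*$ parametrize the characters $\theta_s$ of $T_\sigma$, naturally in the torus. Let $R_\sigma(s)$ be the corresponding Deligne–Lusztig character. The constituents of the $R_\sigma(1)$ are the *unipotent* characters.

The following facts hold for all connected reductive groups; see [6, 12].

**Theorem 2.1.**

*(a) The virtual character $R_\sigma(s)$ depends only on the $W$-orbit of $(\sigma,s)$, and its squared norm is at most $|W|$. It shares no constituent with $R_\tau(s')$ unless $s$ and $s'$ are $W$-conjugate.*

*(b) For a class function $h$ and $x\in T_\sigma$, the number $\sum_s\langle h,R_\sigma(s)\rangle\theta_s(x)$ is a linear combination of values $h(xu)$, with $u$ unipotent and commuting with $x$.*

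*(c) The degree of $R_\sigma(1)$ is $\kappa_\sigma(q)$, where the polynomial $\kappa_\sigma$ is the graded trace of $\bar\sigma$ on the coinvariant algebra. Also $n=\Pi(q)$, for a monic polynomial $\Pi$ of degree $d$ that divides $\kappa_\sigma$ whenever $\sigma$ has type $L$. Both polynomials have constant term $1$.*

*(d) The character $R_F(1)$ is the permutation character on $G/B$. For unipotent $\chi$,*
$$1_G=\frac1{|W|}\sum_\sigma R_\sigma(1),\qquad \chi(1)=\frac1{|W|}\sum_\sigma\langle\chi,R_\sigma(1)\rangle\,\kappa_\sigma(q).$$

For an irreducible character $\rho$ of a Weyl group, let $a(\rho)$ be Lusztig's $a$-invariant. It is constant on families and additive on products. It is at most the least degree in which $\rho$ occurs in the polynomial ring, and hence at most the number of reflections. If $\rho$ is stable under a given automorphism, $\tilde\rho$ denotes an extension of $\rho$, restricted to the corresponding coset.

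**Theorem 2.2 (Lusztig [17, 4.23 and 4.26]).** *Let $s\in\mathbf T^*$ be fixed by $\sigma$, and let $W_1$ be generated by the reflections in the coroots that are trivial on $s$. If $\rho\in\mathrm{Irr}(W_1)$ is $\sigma$-stable, then every constituent of*
$$\frac1{|W_1|}\sum_{\tau\in W_1\sigma}\tilde\rho(\tau)R_\tau(s)$$
*has degree at least $c\,q^{N-a(\rho\otimes\mathrm{sgn})}$, where $c=c(r)>0$.* ∎

The cited result assumes a connected centre; see also [12, Chapters 2 and 4]. Our version follows by restriction from a regular embedding. Indeed, $s$ lifts to an element with the same group $W_1$, and an irreducible character restricts to a sum of boundedly many constituents of equal degree.

**Lemma 2.3.** *Suppose that $x\in T_\sigma$ fixes a point of $G/P$. Let $W_x$ be generated by the reflections in the roots that are trivial on $x$. Then there are $u\in W_x$ and $v\in V$ such that $u\bar\sigma v=v$ and exactly $k$ reflections fix $v$. If $W_x=1$, then $\sigma$ has type $L$.*

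*Proof.* Extend $\sigma$ to a Steinberg endomorphism of $\mathbf G$ conjugate to $F$. Then $x$ lies in a $\sigma$-stable conjugate $\mathbf Q$ of $\mathbf P$. A $\sigma$-stable maximal torus of $C^\circ_{\mathbf Q}(x)$ has the form $c\mathbf Tc^{-1}$ with $c\in C^\circ_{\mathbf G}(x)$.

The element $c^{-1}\sigma(c)$ represents some $u\in W_x$, and $u\bar\sigma$ preserves the facet of $V$ attached to $c^{-1}\mathbf Qc$. Since the facet is convex and $u\bar\sigma$ has finite order, it contains a fixed point $v$. If $W_x=1$, then $\mathbf T\le\mathbf Q$, so $\sigma$ has type $L$. ∎

### 2.2 Representations of Weyl groups

In this subsection $W$ is any finite Weyl group and $\phi$ is an automorphism of its Coxeter diagram. Both act on the reflection representation.

For $\tau\in W\phi$, let $\nu(\tau)$ be the number of reflections that fix every $\tau$-fixed vector. Then $\tau$ is conjugate into $W_K\phi$, for some $\phi$-stable standard parabolic subgroup $W_K$ with $\nu(\tau)$ reflections.

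For a nonzero class function $f$ on $W\phi$, put
$$\nu(f)=\max\{\nu(\tau):f(\tau)\ne0\},\qquad a(f)=\min\{a(\rho):\langle f,\tilde\rho\rangle\neq0\}.$$

**Proposition 2.4.** *If $W$ has no component of type $G_2$, $F_4$ or $E_8$, then $a(f)\le\nu(f)$.*

*Proof.* The invariants $a$ and $\nu$ define two filtrations, and these have a common adapted basis. It is enough to check the inequality on such a basis. Both invariants add under tensor products of these bases. If $\phi$ permutes $j$ components cyclically, passing to one component and $\phi^j$ divides both invariants by $j$. So we may assume that $W$ is irreducible.

*Classical types.* We work with $\mathrm{Sym}(l)$ or $W(B_l)$. In type ${}^2A$ we write the elements of $W\phi$ as $-w$. The characteristic map identifies class functions with polynomials of degree $l$ that are symmetric in variables $x$, or separately symmetric in $x$ and $y$. Use $m>l$ variables in each set, except that there are $m+1$ variables $x$ in type $B$.

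The irreducible characters become $s_\lambda(x)$ or $s_\lambda(x)s_\mu(y)$. Encode each by the decreasing list $z$ of the $\beta$-numbers of $\lambda$ and $\mu$, with $\frac12$ added to those of $\mu$. Then [13, Chapter 6]
$$a=\sum_i(i-1)\lfloor z_i\rfloor-\text{const},\tag{2.1}$$
where the constant does not depend on $l$. In type $D$, this is the $a$-invariant of the constituents of the restriction to $W(D_l)$.

In type ${}^2A$, put $\epsilon=2$ and $g_c=e_c(x_1^2,\dots,x_m^2)$. Otherwise put $\epsilon=1$, and let $g_c$ be the $c$-th elementary symmetric polynomial in all the variables.

By the bialternant formula, multiplication by $g_c$ adds $\epsilon$ to $c$ entries of $z$ in all possible ways. The lexicographically leading term adds it to the first $c$ entries, as in Lusztig's truncated induction. By (2.1), this increases $a$ by $\epsilon\binom c2$.

Call $z$ *reduced* if its consecutive differences are at most $\epsilon$ and its last entry is less than $\epsilon$. Every list arises from a unique reduced list by a unique multiset of these additions. Therefore the products
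$$\chi_z\,g_{c_1}\cdots g_{c_j}\qquad(z\text{ reduced})\tag{2.2}$$
have distinct leading terms and form a basis.

Consider the class of an element $\tau$. Let $\epsilon c_1,\dots,\epsilon c_j$ be the lengths of all its cycles in type $A$, of its even cycles in type ${}^2A$, and of its positive cycles otherwise. Let $b$ be the total length of the remaining cycles. Let $N_b$ be $\binom b2$, $b^2$ or $b(b-1)$ in types $A$, $B$ and $D$, respectively. Then
$$\nu(\tau)=N_b+\epsilon\sum_i\binom{c_i}2 .$$

The indicator of the class is a multiple of a product of power sums, one for each cycle. The cycle of length $\epsilon c_i$ contributes a combination of monomials in the $g_c$ whose indices sum to $c_i$. The remaining cycles contribute a combination of elements (2.2) of degree $b$, whose leading terms have $a\le N_b$.

So the indicator is a combination of elements (2.2) whose leading terms have $a\le\nu(\tau)$. The leading term of $f$ therefore has $a\le\nu(f)$.

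In untwisted type $D_l$, it remains to treat the functions that change sign under conjugation by $W(B_l)\setminus W(D_l)$. These can be treated separately, since that conjugation preserves both filtrations. They are supported on the classes with positive cycles of lengths $2\mu_i$, where $\mu\vdash l/2$. They are spanned by the differences of the two characters labelled $(\lambda,\lambda)$, and these differences take the values $\pm2^{\ell(\mu)}\chi^\lambda(\mu)$ [13, Section 10.4].

Under this correspondence with $\mathrm{Sym}(l/2)$, each of $a$ and $\nu$ equals four times its type $A$ value plus $l/2$. So this case follows from type $A$.

*Types ${}^3D_4$ and ${}^2B_2$.* We may assume that $\nu(f)$ is less than the number of reflections in $W$. The proper $\phi$-stable subgroups $W_K$ have distinct numbers $N_K$ of reflections, namely $0,1,3$ in the first case and only $0$ in the second. The function $f$ is a combination of the functions $\mathrm{Ind}_{W_K\phi}^{W\phi}\mathrm{sgn}$ with $N_K\le\nu(f)$.

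Such an induced function first pairs nontrivially with the polynomial ring in degree $N_K$. Taking the least $N_K$ that occurs, we obtain a constituent of $f$ with $a\le N_K$.

*Types $E_6$, ${}^2E_6$ and $E_7$.* We use the Springer correspondence for the adjoint group. Let $u$ be unipotent, and let $\gamma$ centralize $u$ in the coset of the group given by $\phi$. Let $X_{u,\gamma}(\tau)$ be the trace of $(\gamma,\tau)$ on the total cohomology of the Springer fibre $\mathcal B_u$. We need two facts.

- The top cohomology gives the Springer characters $\rho_{u,\eta}$. All other constituents belong to strictly larger unipotent classes [3]. In particular, the $X_{u,\gamma}$ span the class functions, and the same holds for each Levi subgroup.
- If $u$ and $\gamma$ come from a $\phi$-stable standard Levi subgroup, then $X_{u,\gamma}$ is induced from the corresponding function of that subgroup [18, 22].

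The second fact includes the twisted case. Indeed, these functions are Green functions evaluated at $q=1$. Take $z$ of large prime order $\ell\mid q-1$ whose centralizer is the Levi subgroup. The assertion then follows from $R_\sigma(1)(zu)\equiv R_\sigma(1)(u)\pmod\ell$ and the character formula.

Thus $f\cdot\mathrm{sgn}$ is a combination of functions $X_{u,\gamma}$ coming from Levi subgroups with at most $\nu(f)$ reflections. Choose a minimal class $u$ whose total contribution is nonzero. In these types every character $\eta$ of the component group occurs in the top cohomology. Hence some $\rho_{u,\eta}\otimes\mathrm{sgn}$ is a constituent of $f$.

Let $u\mapsto u^\vee$ be Lusztig–Spaltenstein duality [19, 23]. We have $a(\rho_{u,1}\otimes\mathrm{sgn})=\dim\mathcal B_{u^\vee}$. Duality reverses the closure order and sends the regular class of a Levi subgroup to its Richardson class. Hence this dimension is at most $\nu(f)$.

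By the tables in [5, Sections 13.2 and 13.3], $\rho_{u,\eta}$ lies in the family of $\rho_{u,1}$, with two exceptions. Both are in $E_7$.

- The class $E_7(a_4)$ meets no proper Levi subgroup. So $\nu(f)=63$, and there is nothing to prove.
- For the class $A_3+A_2$, the other character is $\phi_{84,15}$, and $a(\phi_{84,15}\otimes\mathrm{sgn})=10$. If $\nu(f)<10$, the Levi subgroup has type $A_3+A_2$ and $u$ is regular in it. Its centralizer there is connected. The contribution of $u$ is then a multiple of $X_{u,1}$, so we may take $\eta=1$.

This completes the proof. ∎

## 3. Module Method for Parabolic Actions

We return to the notation of Section 2.1. For a unipotent character $\chi$, define the polynomial
$$D_\chi=\frac1{|W|}\sum_\sigma\langle\chi,R_\sigma(1)\rangle\,\kappa_\sigma ,$$
so that $D_\chi(q)=\chi(1)$. By Theorem 2.1(a), only boundedly many such polynomials occur.

Let $\mathcal U$ be the set of unipotent $\chi$ with $\deg D_\chi\le d$. These characters have degree $O(n)$. Every other unipotent character satisfies $n/\chi(1)=O(1/q)$.

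**Theorem 3.1.** *If a class function $h$ vanishes on the derangements of $G$ on $G/P$, then*
$$n\,h_1=\sum_{\chi\in\mathcal U}h_\chi\chi(1)+O\Big(\frac1q\sum_{\chi\notin\mathcal U}|h_\chi|\chi(1)\Big).$$

Fix such an $h$ for the rest of the section, and put
$$E=\frac1n\sum_{\chi\text{ not unipotent}}|h_\chi|\chi(1),\qquad \Delta=\max_{\sigma\text{ not of type }L}|\langle h,R_\sigma(1)\rangle| .$$
The main step is to prove that $\Delta=O(E/q)$.

### 3.1 Averages over cosets of subtori

Put $\hat h_\sigma(s)=\langle h,R_\sigma(s)\rangle$ for $s\ne1$, and put $\hat h_\sigma(1)=0$. Define $h_\sigma=\sum_s\hat h_\sigma(s)\theta_s$.

If $x\in T_\sigma$ is a derangement, then so is each $xu$ in Theorem 2.1(b), because $x$ is a power of $xu$. Moreover, $\sigma$ is not of type $L$. Hence
$$h_\sigma(x)=-\langle h,R_\sigma(1)\rangle\quad\text{and}\quad|h_\sigma(x)|\le\Delta\qquad\text{for each derangement }x\in T_\sigma.\tag{3.1}$$

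A *patch* is a tuple $(\sigma,\mathbf H,z,s)$, where $\mathbf H$ is a $\sigma$-stable subtorus of $\mathbf T$, $z$ is a $\sigma$-stable coset of $\mathbf H$, and $s\in\mathbf T^*$ is $\sigma$-fixed.

By Lang's theorem, $z^\sigma$ is a coset of $\mathbf H^\sigma$. Let $\mathbf H^\perp\le\mathbf T^*$ be the torus dual to $\mathbf T/\mathbf H$. Orthogonality of characters gives two expressions for the same number:
$$J(\sigma,\mathbf H,z,s):=\frac1{|z^\sigma|}\sum_{x\in z^\sigma}h_\sigma(x)\overline{\theta_s(x)}=\sum_{t\in(\mathbf H^\perp)^\sigma}\hat h_\sigma(st)\,\theta_t(z).\tag{3.2}$$

Let $\mathcal H_0=\{\mathbf T\}$. Let $\mathcal H_{i+1}$ consist of the tori
$$\Big(\mathbf H\cap\bigcap_{\alpha\in\Psi}\ker\alpha\Big)^\circ\quad\text{and}\quad\langle\mathbf H,\ \mathrm{im}\,\alpha^\vee:\alpha\in\Psi\rangle ,$$
where $\mathbf H\in\mathcal H_i$ and $\Psi$ is any set of roots, possibly empty. These tori correspond to a finite set of sublattices of $Y(\mathbf T)$ that does not depend on $q$.

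Let $M_i$ be the maximum of $|J|$ over all patches with $\mathbf H\in\mathcal H_i$. In the next lemma, implied constants may also depend on $i$.

**Lemma 3.2.** *For a patch with $\mathbf H\in\mathcal H_i$,*
$$|J(\sigma,\mathbf H,z,s)|=O\big(E+\Delta+M_{i+1}/q+M'\big).$$
*Here $M'$ is the maximum of $|J|$ over the patches whose torus belongs to $\mathcal H_{i+1}$ and properly contains $\mathbf H$, with $M'=0$ if there are none.*

*Proof.* Let $W_1$ be generated by the reflections in the coroots that are identically $1$ on $s\mathbf H^\perp$.

Suppose first that $W_1=W$. Since the coroots generate $Y(\mathbf T)$, we have $\mathbf H=\mathbf T$ and $s=1$, and so $J=0$. We may therefore assume that $W_1$ is a proper reflection subgroup. It then has no component of type $G_2$, $F_4$ or $E_8$.

The coroots of $W_1$ lie in $Y(\mathbf H)$. The group $W_1$ is normalized by $\sigma$, and it acts trivially on $\mathbf T/\mathbf H$ and on $s\mathbf H^\perp$. Thus
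$$f(\tau)=J(\tau,\mathbf H,z,s)\qquad(\tau\in W_1\sigma)$$
is defined. In the last sum of (3.2), neither the range of $t$ nor $\theta_t(z)$ depends on $\tau$. So $f$ is a class function on $W_1\sigma$. We estimate it using each side of (3.2) in turn.

*The sum over characters.* Call $st$ *generic* if the only coroots trivial on it are those of $W_1$. Apply inclusion–exclusion to the terms that are not generic. This expresses their sum through boundedly many sums over sets
$$\{y\in (s\mathbf H^\perp)^\tau:\ \alpha^\vee(y)=1\text{ for all }\alpha\in\Psi\},$$
where $\Psi$ is a nonempty $\sigma$-stable set of the remaining roots.

Each nonempty such set is a disjoint union of boundedly many cosets of $(\mathbf H'^{\perp})^\tau$. Here $\mathbf H'\in\mathcal H_{i+1}$ is $\tau$-stable and properly contains $\mathbf H$. The sum over one coset is a root of unity times the value of $J$ on a patch with torus $\mathbf H'$. Hence the terms that are not generic contribute $O(M')$ to $f(\tau)$.

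Let $\rho\in\mathrm{Irr}(W_1)$ be $\sigma$-stable with $a(\rho\otimes\mathrm{sgn})\le k$. For generic $st$, which is not $1$, the inner product of $\tau\mapsto\hat h_\tau(st)$ with $\tilde\rho$ is the inner product of $h$ with the function in Theorem 2.2. That function has bounded norm. Its constituents are not unipotent and have degree at least $cq^d$.

By Theorem 2.1(a), a given constituent arises for at most $|W|$ values of $t$. Summing over $t$, we obtain
$$|\langle f,\tilde\rho\rangle|=O(E+M')\qquad\text{whenever }a(\rho\otimes\mathrm{sgn})\le k.\tag{3.3}$$

*The sum over elements.* Call $x\in z^\tau$ *generic* if every root trivial on $x$ is trivial on the whole coset $z$. Again apply inclusion–exclusion. The other elements lie in boundedly many cosets of proper $\tau$-stable subtori of $\mathbf H$, all belonging to $\mathcal H_{i+1}$. Each coset has $O(|z^\tau|/q)$ fixed points. Thus
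$$f(\tau)=\frac1{|z^\tau|}\sum_{x\text{ generic}}h_\tau(x)\overline{\theta_s(x)}+O(M_{i+1}/q).\tag{3.4}$$

Let $V_1$ be the span of the coroots of $W_1$, and compute $\nu(\tau)$ for the action on $V_1$. Suppose that some generic $x$ fixes a point of $G/P$, and take $u$ and $v$ from Lemma 2.3.

The roots of $W_x$ are trivial on $\mathbf H$, so $u$ fixes $V_1$ pointwise. The orthogonal projection $v_1$ of $v$ onto $V_1$ is therefore fixed by $\bar\tau$. A reflection of $W_1$ fixes $v_1$ exactly when it fixes $v$. Hence $\nu(\tau)\le k$.

So if $\nu(\tau)>k$, every generic element is a derangement. By (3.1) and (3.4),
$$|f(\tau)|=O(\Delta+M_{i+1}/q)\qquad\text{whenever }\nu(\tau)>k.\tag{3.5}$$

Apply Proposition 2.4 to class functions multiplied by the sign. It shows that a class function on $W_1\sigma$ is zero if all the quantities on the left of (3.3) and (3.5) are zero. The maximum of those quantities is therefore a norm on the space of class functions. There are only boundedly many possibilities for $(W_1,\bar\sigma,k)$, so this norm bounds $|f(\sigma)|$ up to a constant. ∎

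**Proposition 3.3.** *We have $\Delta=O(E/q)$.*

*Proof.* A strictly increasing chain of subtori has at most $r$ steps. Repeated use of Lemma 3.2 therefore eliminates $M'$ and gives
$$M_i=O\big(E+\Delta+M_{i+r+1}/q\big).$$

By Theorem 2.1(a), every patch also satisfies the trivial bound
$$|J|\le\sum_s|\hat h_\sigma(s)|=O(q^dE).$$
Applying the previous estimate $d$ times and then the trivial bound, we get $M_1=O(E+\Delta)$.

Now let $\sigma$ not have type $L$, and consider the patch $(\sigma,\mathbf T,\mathbf T,1)$, for which $J=0$. Its generic elements form a proportion $1-O(1/q)$ of $T_\sigma$. They are derangements by Lemma 2.3. Equations (3.1) and (3.4) give
$$(1-O(1/q))\,|\langle h,R_\sigma(1)\rangle|=O(M_1/q).$$
Thus $\Delta=O((E+\Delta)/q)$, and the proposition follows for large $q$. ∎

### 3.2 The unipotent modules

*Proof of Theorem 3.1.* For a polynomial $D$, let $D^+$ be the quotient on dividing $D$ by $\Pi$, with its constant term deleted. The map $D\mapsto D^+$ is linear. Put
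$$c_\sigma=1+\kappa_\sigma^+(q)-\frac{\kappa_\sigma(q)}{\Pi(q)} .$$
Then $c_\sigma=O(1)$.

If $\sigma$ has type $L$, then $\kappa_\sigma/\Pi$ is a polynomial with constant term $1$, and so $c_\sigma=0$. Consequently
$$\frac1{|W|}\sum_\sigma c_\sigma\langle h,R_\sigma(1)\rangle=O(\Delta).$$

The left side equals $\sum_\chi h_\chi c_\chi$, summed over the unipotent characters. By Theorem 2.1(d),
$$c_\chi=\frac1{|W|}\sum_\sigma c_\sigma\langle\chi,R_\sigma(1)\rangle=\delta_{\chi,1}+D_\chi^+(q)-\frac{\chi(1)}n .$$

For $\chi\in\mathcal U$ we have $D_\chi^+=0$. For every other unipotent $\chi$, the middle expression gives $c_\chi=O(1)$, which is $O(\chi(1)/(nq))$. Multiplying by $n$ and using Proposition 3.3 completes the proof. ∎

## 4. EKR for Groups of Lie Type

### 4.1 The bound

*Proof of Theorem 1.1.* Let $S$ and $S'$ be as in (b). Define $h=\sum_\chi h_\chi\chi$ by
$$h_\chi=\sum_{x\in S,\ y\in S'}\chi(x^{-1}y).$$
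By column orthogonality, $h$ is supported on the conjugates of the elements $y^{-1}x$. So it vanishes on the derangements. Also $h_1=|S||S'|$.

Let $\rho_\chi$ be a unitary representation affording $\chi$. Then $h_\chi$ is the Hilbert–Schmidt inner product of $\sum_{x\in S}\rho_\chi(x)$ and $\sum_{y\in S'}\rho_\chi(y)$. Parseval's identity and the Cauchy–Schwarz inequality give
$$\sum_\chi|h_\chi|\chi(1)\le|G|\sqrt{|S||S'|}.$$

For large $q$, Theorem 3.1 therefore yields
$$n|S||S'|\le|G|\sqrt{|S||S'|}-\frac12\sum_{\chi\notin\mathcal U}|h_\chi|\chi(1).$$
This proves (b), and hence (a). If $S=S'$ has size $|P|$, then $h_\chi=0$ for all $\chi\notin\mathcal U$. So $\sum_{x\in S}\rho_\chi(x)=0$ for these $\chi$, which is (c). ∎

### 4.2 The strict EKR property on chambers

Let $G$ be as in Theorem 1.2, and let $S$ be an intersecting set of size $|B|$. We regard $G/B$ as the chamber set of the building of $G$; see [1].

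Let $s_i$ be the simple reflections of the relative Weyl group $W^F$. An $i$-panel has $q_i+1$ chambers. By our restriction on the type, the derived group of its Levi factor is $\mathrm{SL}(2,q_i)$.

Write $q_w$ for the product of the $q_i$ along a reduced word for $w$. There are $q_w$ chambers at Weyl distance $w$ from a given chamber. Define
$$A(c,c')=|\{x\in S:xc=c'\}|,\qquad a_g(c)=A(c,gc)>0\quad(g\in S).$$

Let $\mathcal R$ be a residue with Weyl group $W_{\mathcal R}\le W^F$, and let $g\in S$. Put $b=|\{x\in S:x\mathcal R=g\mathcal R\}|$. This is each row sum of $A$ on $\mathcal R\times g\mathcal R$.

Write the stabilizer of $\mathcal R$ as $M\ltimes U$, with $U$ its unipotent radical, and put
$$\psi(y)=|S\cap gyU|\qquad(y\in M).$$
We use two properties of $\psi$.

- It lies in the sum of the unipotent modules of $M$. This follows from Theorem 1.1(c), because Harish-Chandra restriction preserves unipotence. In particular, $\psi$ is constant when $M$ is a torus.
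- Its support contains $1$ and is intersecting on $\mathcal R$. Indeed, an element that stabilizes $\mathcal R$ and fixes a chamber also fixes the projection of that chamber to $\mathcal R$.

**Lemma 4.1.** *We have $\sum_{c\in\mathcal R}a_g(c)=|W_{\mathcal R}|\,b$.*

*Proof.* Average $\psi$ under conjugation to obtain a class function $h$ on $M$. It has only unipotent constituents, and it vanishes on the derangements of $\mathcal R$.

Every maximal torus of $M$ that is not maximally split contains a regular element. This element is a derangement of $\mathcal R$, by the argument of Lemma 2.3. So $\langle h,R_\sigma(1)\rangle=0$ for such tori, by Theorem 2.1(b) applied to $M$.

The class of $F$ makes up a proportion $1/|W_{\mathcal R}|$ of all $\sigma$. Theorem 2.1(d) now gives $\langle h,\pi\rangle=|W_{\mathcal R}|\langle h,1\rangle$, where $\pi$ is the permutation character on $\mathcal R$. This is the required identity. ∎

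**Lemma 4.2.** *If $\mathcal R$ is an $i$-panel, there are $c_0\in\mathcal R$ and $\lambda>0$ such that, on $\mathcal R\times g\mathcal R$,*
$$A(c,c')=\begin{cases}q_i\lambda,& c=c_0\text{ and }c'=gc_0;\\ \lambda,& c\ne c_0\text{ and }c'\ne gc_0;\\ 0,&\text{otherwise.}\end{cases}$$

*Proof.* Restrict $\psi$ to $M_0=\mathrm{SL}(2,q_i)$. Its only constituents are $1$ and the Steinberg character $\mathrm{St}$.

Form $h$ from $\psi$ as in Section 4.1, weighting each pair $x,y$ by $\psi(x)\psi(y)$. Since $\mathrm{St}=-1$ on derangements, $h_{\mathrm{St}}=h_1$. Evaluating $h$ at the identity gives
$$|M_0|\sum\psi^2=(q_i+1)\Big(\sum\psi\Big)^2 .$$
By the Cauchy–Schwarz inequality, the support has at least $|M_0|/(q_i+1)$ elements.

The group $\mathrm{PSL}(2,q_i)$ has the strict EKR property for $q_i>3$ [16, 20]. So the support is the stabilizer of a chamber $c_0$. Equality holds in Cauchy–Schwarz, so $\psi$ is constant on it.

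Let $U_c$ be the unipotent radical of the stabilizer of $c$, and choose $y\in M_0$ with $gyc=c'$. The constancy noted above for tori gives
$$A(c,c')=|\mathbf T^F|\,|S\cap gyU_c|=|\mathbf T^F|\sum_{u\in U_c\cap M}\psi(yu).$$
The group $U_c\cap M$ acts regularly on $\mathcal R\setminus\{c\}$, and the formula follows. ∎

We call $c_0$ the *peak* of the panel for $g$. Thus $a_g$ is $q_i$ times as large at the peak as at the other chambers of the panel. In particular,
$$a_g(c)\ge a_g(c_0)/q_w\qquad\text{for any chambers }c_0,c\text{ at Weyl distance }w.\tag{4.1}$$

**Lemma 4.3.** *If $\mathcal R$ has rank two, there is $c_0\in\mathcal R$ such that $a_g(c)=b/q_w$ for all $c\in\mathcal R$, where $w$ is the Weyl distance from $c_0$ to $c$.*

*Proof.* It suffices to find $c_0$ with $a_g(c_0)=b$. Equality in (4.1) then follows from Lemma 4.1. This condition says that all $x\in S$ with $x\mathcal R=g\mathcal R$ agree on $c_0$, so we may replace $g$ by any such $x$.

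Let $\lambda$ be the least positive entry of $A$ on $\mathcal R\times g\mathcal R$. Choose $g$ so that $a_g(c_1)=\lambda$ for some $c_1\in\mathcal R$.

Write $|W_{\mathcal R}|=2m$ and $\omega=q_{w_0}$, where $w_0$ is the longest element of $W_{\mathcal R}$. Then $|\mathcal R|=(1+O(1/q))\omega$. Galleries of a given reduced type with a common start have distinct ends. Hence, for fixed $0<\varepsilon\le 1$:

$(*)$ *A nonempty subset of $\mathcal R$ that meets each $i$-panel in either no chambers or at least $\varepsilon q_i$ chambers has size at least $(\varepsilon^m-O(1/q))\omega$.*

By Lemma 4.2 and the minimality of $\lambda$, this applies with $\varepsilon=1$ to $\mathcal O=\{c\in\mathcal R:a_g(c)=\lambda\}$. It also applies to $\{c'\in g\mathcal R:A(c_1,c')=\lambda\}$. Therefore
$$|\mathcal R\setminus\mathcal O|=O(\omega/q),\qquad b\ge(1-O(1/q))\lambda\omega.\tag{4.2}$$

Call $\sum_{c\in Z}a_g(c)$ the *mass* of a set $Z$. The mass of $\mathcal R$ is $2mb$ by Lemma 4.1. Call a chamber a *sink* if it is the peak of neither of its two panels in $\mathcal R$.

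Fix a small $\varepsilon>0$. By $(*)$ and (4.2), we can delete all the sinks outside $\mathcal O$ one panel at a time, deleting at most $\varepsilon q_i$ of them from each $i$-panel used. Each step removes at most $\varepsilon/2$ of the mass of its panel, and each chamber lies in two panels. So all the sinks together have mass at most $\lambda|\mathcal R|+2\varepsilon mb$.

We claim that $a_g(c_0)\ge\lambda\omega$ for some $c_0$. Suppose not. Starting from any chamber, split its mass equally among the other chambers of a panel in which it is the peak. Repeat until sinks are reached.

The resulting galleries have alternating types, and their lengths are less than $m$ because $a_g<\lambda\omega$. Each gallery carries exactly the mass of its final sink. It is determined by that sink and its type, and there are at most $2m-1$ types. Thus
$$2mb\le(2m-1)\big(\lambda|\mathcal R|+2\varepsilon mb\big).$$
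For small $\varepsilon$ and large $q$ this contradicts (4.2), proving the claim.

For this $c_0$, let $Z$ be the set of $c\in\mathcal R$ where (4.1) is strict. It is disjoint from $\mathcal O$.

Consider an $i$-panel whose chamber nearest to $c_0$ is at distance $w$. If the smaller value of $a_g$ on the panel equals $a_g(c_0)/(q_wq_i)$, the nearest chamber is the peak and the panel misses $Z$. Otherwise the other $q_i$ chambers all belong to $Z$. By $(*)$ and (4.2), $Z$ is empty. Lemma 4.1 now gives $a_g(c_0)=b$. ∎

*Proof of Theorem 1.2.* Fix $g\in S$, and choose a chamber $c_0$ that maximizes $a_g$. We show by induction on $\ell(w)$ that a chamber $c$ at distance $w$ from $c_0$ is the peak of its $i$-panel whenever $\ell(ws_i)>\ell(w)$.

This is clear for $w=1$. Otherwise choose $j$ with $\ell(ws_j)<\ell(w)$. Let $c_1$ be the projection of $c_0$ to the $\{i,j\}$-residue of $c$.

By induction, $c_1$ is the peak of both its panels in that residue. It is therefore the distinguished chamber of Lemma 4.3. Since $c$ is the chamber of its $i$-panel nearest to $c_1$, that lemma shows that $c$ is the peak.

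It follows that $a_g(c)=a_g(c_0)/q_w$ on the whole building. Lemma 4.1, applied to the whole building, gives $a_g(c_0)=|S|$. So every element of $S$ maps $c_0$ to $gc_0$, and $S$ is a coset of a Borel subgroup. ∎

## 5. Future Work

The size of $q$ is used to make the singular elements of a torus negligible. At the other extreme, the analogous statement for Weyl groups fails. For example, $\mathrm{Sym}(m)$ acting on $t$-tuples does not in general have the EKR property when $t>m/2$ [8].

**Question 1.** *Does Theorem 1.1(a) hold for all $q$, or at least for all $q$ above an absolute constant?*

Parabolic subgroups with conjugate Levi factors have the same permutation character. So the cosets of any one of them are maximum intersecting sets for the action on the cosets of any other.

**Question 2.** *For large $q$, is every maximum intersecting set on $G/P$ a coset of a parabolic subgroup whose Levi factor is conjugate to that of $P$?*

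Proposition 2.4 is the only step of Theorem 1.1 that treats the types separately.

**Question 3.** *Does Proposition 2.4 have a uniform proof that covers all Weyl groups?*
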